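\documentclass{elsart}
\usepackage{amsmath,amssymb}

\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newenvironment{result}[1]{\par\medskip\noindent\textbf{Theorem #1.}\ \itshape}{\par\medskip}

\begin{document}
\begin{frontmatter}

\title{Fisher--Husimi information, thermal uncertainty and
nonextensivity for arbitrary Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Husimi distribution of a thermal oscillator has Fisher information
$1-e^{-\beta\hbar\omega}$. We show that this formula is the equality
case of a thermal uncertainty relation valid for arbitrary Hamiltonians
with any number of degrees of freedom. The relation is a sharp matrix
inequality between the Fisher matrix and the escort average of the
Hessian of the Hamiltonian. It holds in the Tsallis ensemble for
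$0<q\le2$, is saturated only by Gaussian states, and fails for every
$q>2$. Sharp bounds are also obtained for $q$-Wehrl entropies and for
escort--Husimi distributions.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The Fisher information $I$ and the Wehrl entropy $W$ of the Husimi
distribution both measure how well a quantum state is localized in
phase space. With one degree of freedom they satisfy $I\le1$
\cite{carlen,tang} and $W\ge1$ \cite{lieb}. Neither bound involves the
temperature.

For the thermal harmonic oscillator (HO) one has \cite{AH,PP03}
\begin{equation}\label{HO}
I=1-e^{-\beta\hbar\omega},\qquad W=1-\ln(1-e^{-\beta\hbar\omega}).
\end{equation}
Pennini and Plastino \cite{PP04} extended these formulas to escort
distributions. Their aim was a thermal uncertainty relation (TUR) based
on Fisher's measure alone, and they proposed one for the HO by letting
the nonextensivity index $q$ depend on the temperature. These are
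evaluations for a single Hamiltonian, although Anderson and Halliwell
\cite{AH} had expected other systems to behave similarly.

Here we prove that the Gibbs state of any Hamiltonian satisfies
\begin{equation}\label{intro}
I\le1-e^{-\beta\hbar\Omega},
\end{equation}
where $I$ is taken per degree of freedom and $\hbar\Omega$ is the
thermal mean curvature of the Hamiltonian in phase space. For a particle
on a line, with coherent states of matching width,
$m\Omega^2=\langle V''\rangle$. Inequality (\ref{intro}) follows from a
matrix inequality, Theorem~1, which bounds each normal mode separately
and is an equality for every quadratic Hamiltonian. The theorem extends
to Tsallis' ensemble precisely when $0<q\le2$.

Section 2 fixes the notation and reviews earlier bounds. Section 3
derives the TUR, determines its range of validity, and then treats
$q$-Wehrl entropies and escort--Husimi distributions. Section 4 collects
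the conclusions.

\section{Background material}

\subsection{Coherent states and Gaussian states}

Take $d$ degrees of freedom and a reference frequency $\omega_0$. The
operators $R_{2k-1}=(m\omega_0/\hbar)^{1/2}x_k$ and
$R_{2k}=(\hbar m\omega_0)^{-1/2}p_k$ obey $[R_a,R_b]=i\Sigma_{ab}$,
which defines the matrix $\Sigma$. The translation by
$u\in\mathbb R^{2d}$ is $e^{-iG}$, with
\[
G=G_u=u^T\Sigma R .
\]
A point $\tau\in\mathbb R^{2d}$ has complex coordinates
$z_k=(\tau_{2k-1}+i\tau_{2k})/\sqrt2$. The coherent state $|z\rangle$
is the normalized eigenvector of the operators
$a_k=(R_{2k-1}+iR_{2k})/\sqrt2$ with eigenvalues $z_k$. Phase-space
integrals are taken with the measure $\rd^{2d}\tau/(2\pi)^d$. The
Husimi distribution and the Wehrl entropy of a state $\rho$ are
\[
\mu(\tau)=\langle z|\rho|z\rangle,\qquad W=-\int\mu\ln\mu .
\]
The probability density $\mu$ is real analytic, is at most 1, and tends
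to zero at infinity. For every vector $\psi$, the function
$e^{|z|^2/2}\langle z|\psi\rangle$ is entire in $\bar z$.

We need three standard facts \cite{serafini,BJ}. Write
$[\alpha_k]=\mathrm{diag}(\alpha_1,\alpha_1,\dots,\alpha_d,\alpha_d)$.
\begin{enumerate}
\item A real matrix $A>0$ has the Williamson form $S[\alpha_k]S^T$,
with $S\Sigma S^T=\Sigma$. The $\alpha_k>0$ are its symplectic
eigenvalues, and $i\Sigma A$ has eigenvalues $\pm\alpha_k$.
\item The ordered symplectic eigenvalues do not decrease when $A$
increases.
\item A real symmetric $\Gamma$ satisfies $\Gamma+\frac i2\Sigma\ge0$
if and only if $\Gamma=S[n_k+\frac12]S^T$ with all $n_k\ge0$. It is
then the covariance matrix of a Gaussian state. In the variables
$S^{-1}R$ this state is a displaced product of HO thermal states with
mean occupations $n_k$. Its Husimi distribution is Gaussian, with
covariance $\Gamma+\frac12\one$.
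\end{enumerate}

\subsection{Fisher's measure in phase space}

The Fisher--Husimi matrix and its mean eigenvalue are
\begin{equation}\label{fisher}
\bI=\int\frac{\nabla\mu\,\nabla\mu^T}{\mu},\qquad I=\frac{\tr\bI}{2d}.
\end{equation}
For $d=1$, $I$ is the measure $I_\tau$ of \cite{PP04}. If $q>0$ and
$\int\mu^q<\infty$, the same functional of the escort--Husimi
distribution $\mu^q/\int\mu^q$ is
\begin{equation}\label{Iq}
I^{(q)}=\frac{q^2}{2d}\,\frac{\int\mu^{q-2}|\nabla\mu|^2}{\int\mu^q}\le q .
\end{equation}
The inequality is the mixed-state form of an identity of Carlen
\cite{carlen}. To check it, note that $e^{|z|^2}\mu$ is a sum of squared
moduli of entire functions, so $\Delta\ln\mu\ge-2d$ where $\mu>0$.
Multiply by the compactly supported function $(\mu^q-t)_+$, integrate by
parts, and let $t\downarrow0$.

In particular $\bI$ is finite. It is positive definite, since a
probability density cannot be constant along a direction. The
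Cramer--Rao inequality, for $\mu$ with finite second moments, and
Stam's entropy inequality \cite{DCT} read
\begin{equation}\label{CR}
\mathrm{Cov}(\mu)\ge\bI^{-1},\qquad W\ge d-\tfrac12\ln\det\bI .
\end{equation}
An upper bound on $\bI$ thus gives lower bounds on both variances and
entropy. The converse is not true.

\subsection{Nonextensive equilibrium states}

Throughout, the Hamiltonian $H$ has an orthonormal basis of eigenvectors
$\psi_j$, with energies $E_j$, and these vectors lie in the domain of
all the $R_a$. We write $A_{jl}=\langle\psi_j|A\psi_l\rangle$ and
$\ln_qt=(t^{1-q}-1)/(1-q)$. With an escort constraint on the energy,
Tsallis' equilibrium state \cite{TMP,OLM} has eigenvalues
\begin{equation}\label{tsallis}
\rho_j=Z^{-1}\,[1-(1-q)\beta(E_j-U)]_+^{1/(1-q)},
\end{equation}
where $U=\sum_jP_jE_j$ and $P_j=\rho_j^q/\Tr\rho^q$. Here $\beta>0$ is
the inverse temperature in the parametrization of \cite{OLM}. For $q=1$
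we mean the Gibbs state. For $q\ge1$ all $\rho_j$ are positive.

Summing $\rho_j=\rho_j^q\rho_j^{1-q}$ gives $\Tr\rho^q=Z^{1-q}$.
Therefore
\begin{equation}\label{lnq}
|\ln_q\rho_j-\ln_q\rho_l|\le\frac{\beta\,|E_j-E_l|}{\Tr\rho^q},
\end{equation}
with equality when $\rho_j,\rho_l>0$. Conversely, a state without zero
eigenvalues and with $\Tr\rho^q<\infty$ has the form (\ref{tsallis}) for
\begin{equation}\label{inverse}
H=-\beta^{-1}(\Tr\rho^q)\ln_q\rho .
\end{equation}

\subsection{Earlier bounds on Fisher and Wehrl measures}

Sharp entropic bounds are well developed. Coherent states minimize all
concave functionals $\int f(\mu)$ \cite{LS}. At fixed von Neumann
entropy, thermal states minimize $W$ \cite{depalma} and the output
entropy of multimode additive noise \cite{BM26}. The entropy
photon-number inequality has recently been announced as well
\cite{epni}. Variances in Gibbs states can be bounded below through
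double commutators, by Roepstorff's sharpening of Bogoliubov's inequality
\cite{roepstorff}. Such results concern the left sides of (\ref{CR}),
and so they do not bound $\bI$ from above.

For $I$ itself, put $y=\beta\hbar\Omega$. Besides $I\le1$, monotonicity
of the Kubo--Mori metric \cite{petz} gives $I\le y$. The quantum Stam
inequality \cite{KS,DMG} adds nothing to this, because the vacuum noise
contained in $\mu$ has infinite Kubo--Mori information. Stam's argument
with the symmetric logarithmic derivative gives $I\le2y/(2+y)$. All
three bounds exceed $1-e^{-y}$ for every $y>0$.

Two statements of \cite{PP04} need correcting before we compare with
them. For the HO, $\int\mu^q=I^{q-1}/q$. Hence the $q$-Wehrl entropy
$W^{(q)}=-\int\mu^q\ln_q\mu$ is
\begin{equation}\label{WqHO}
W^{(q)}(HO)=\frac1q\left\{1+\ln_q\frac1{1-e^{-\beta\hbar\omega}}\right\},
\end{equation}
with prefactor $1/q$ instead of $q$. Also, $I^{(q)}=qI$, and the escort
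mean of $|z|^2$ is $e_q^2=1/(qI)$. An escort is an ordinary probability
density, so its Cramer--Rao inequality is $I^{(q)}e_q^2\ge1$. The HO
saturates it for all $q>0$. Neither calculation imposes $q\ge1$.

\section{Thermal uncertainty beyond the oscillator}

\subsection{Effective frequencies}

For a state (\ref{tsallis}), define a symmetric matrix $K$ by
\begin{equation}\label{K}
u^TKu=\sum_{j,l}(P_j-P_l)(E_l-E_j)\,|G_{jl}|^2 .
\end{equation}
Every term is nonnegative, and we assume that the sum is finite. This
matrix is the escort average of the Hessian of $H$:
\begin{equation}\label{hess}
u^TKu=\sum_jP_j\,\langle\psi_j|[G,[H,G]]|\psi_j\rangle .
\end{equation}
More precisely, suppose that the sum rule
\begin{equation}\label{sumrule}
\langle\psi_j|[G,[H,G]]|\psi_j\rangle=2\sum_l(E_l-E_j)|G_{jl}|^2
\end{equation}
holds, and that the series in (\ref{hess}) and (\ref{sumrule}) converge
absolutely. With the finitely supported weights $(P_j-\epsilon)_+$ in
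place of $P_j$, the right sides of (\ref{K}) and (\ref{hess}) coincide.
As $\epsilon\downarrow0$, monotone convergence applies to the first and
dominated convergence to the second.

For $H=p^2/2m+V(x)$ the sum rule holds if $V$ is smooth, tends to
infinity, and has polynomially bounded derivatives, because the $\psi_j$
are then Schwartz functions. All potentials mentioned below are of this
kind.

Let $\hbar\omega_1\le\dots\le\hbar\omega_d$ be the symplectic
eigenvalues of $K$, which will turn out to be positive definite, and let
$\hbar\Omega=\tr K/2d$. For $H=p^2/2m+V(x)$, the $m\omega_k^2$ are the
eigenvalues of the escort average of the Hessian of $V$.

\subsection{Quantum Fisher measures of order $q$}

Introduce the kernel and the quadratic form
\[
\kappa_q(s,t)=(s^q-t^q)(\ln_qs-\ln_qt),\qquad
J_q(u)=\sum_{j,l}\kappa_q(\rho_j,\rho_l)\,|G_{jl}|^2 .
\]
The kernel is homogeneous of degree one. The form $J_q$ is a multiple of
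the Wigner--Yanase--Dyson information, and $J_1$ is the Kubo--Mori
information. By (\ref{lnq}),
\begin{equation}\label{JK}
J_q(u)\le\beta\,u^TKu,
\end{equation}
with equality if $\rho$ has no zero eigenvalue.

For $0<q\le2$ there is a positive measure $\nu_q$ on $[0,1]$, symmetric
about $1/2$, such that
\begin{equation}\label{rep}
\kappa_q(s,t)=\int\frac{(s-t)^2}{\lambda s+(1-\lambda)t}\,\nu_q(\rd\lambda).
\end{equation}
This is known from the theory of monotone metrics \cite{PH,hansen}, and
can be verified as follows. For $q=1$ take Lebesgue measure. For $q=2$
take unit masses at 0 and 1. For the remaining $q$, the function
\[
h(s)=\frac{\kappa_q(s,1)}{(s-1)^2}=\frac{1+s-s^q-s^{1-q}}{(1-q)(s-1)^2}
\]
is analytic off $(-\infty,0]$, vanishes at infinity, and is $o(1/|s|)$
at the origin. Cauchy's formula around the cut gives
\[
h(s)=\frac{\sin\pi q}{\pi(1-q)}\int_0^\infty
\frac{r^q+r^{1-q}}{(1+r)^2}\,\frac{\rd r}{s+r}.
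\]
The substitution $r=(1-\lambda)/\lambda$ yields (\ref{rep}), with
\[
\nu_q(\rd\lambda)=\frac{\sin\pi q}{\pi(1-q)}
\left[\lambda^{1-q}(1-\lambda)^q+\lambda^q(1-\lambda)^{1-q}\right]\rd\lambda .
\]
Consequently
\begin{equation}\label{F}
J_q=\int F_\lambda\,\nu_q(\rd\lambda),\qquad
F_\lambda(u)=\sum_{\rho_j\ne\rho_l}
\frac{(\rho_j-\rho_l)^2}{\lambda\rho_j+(1-\lambda)\rho_l}\,|G_{jl}|^2 .
\end{equation}

We shall also use the function
\begin{equation}\label{Phi}
\Phi_q(n)=\kappa_q(n+1,n)=[(n+1)^q-n^q]\,[\ln_q(n+1)-\ln_qn].
\end{equation}
For $0<q\le2$ it equals $\int\nu_q(\rd\lambda)/(n+\lambda)$, so it
decreases strictly to zero. Let $N_q(y)$ be the least $n\ge0$ with
$\Phi_q(n)\le y$. This is a deformed Planck function. For example,
\[
N_1(y)=\frac1{e^y-1},\qquad N_{1/2}(y)=\frac{(1-y/2)_+^2}{2y}.
\]

Our plan is to bound each $F_\lambda$ in terms of $\bI$, by an
orthogonal decomposition, and then to integrate. Beigi and Mehrabi
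\cite{BM25} combined an integral representation of the Kubo--Mori inner
product with an orthogonal decomposition in their study of quantum
convolutions. The sharp constant here comes from keeping the exact
contribution of the vacuum noise, and from optimizing at each $\lambda$
before integrating.

\subsection{An identity for Husimi distributions}

Define maps from the Hilbert space to $L^2$ of phase space by
\[
(B\psi)(z)=\langle z|\psi\rangle,\qquad
(B_k\psi)(z)=\langle z|(a_k-z_k)|\psi\rangle .
\]
These are the overlaps of $\psi$ with the displaced vacuum and with the
displaced one-quantum states. By Moyal's orthogonality relations
\cite{folland}, $B,B_1,\dots,B_d$ are isometries with mutually
orthogonal ranges.

Let $f\in L^2(\mu)$ be complex valued, and put
\[
w=w(f)=-\int f\,\nabla\mu,\qquad c_k=(w_{2k-1}-iw_{2k})/\sqrt2 .
\]
Since $\bI$ is finite, $w(f)$ is continuous on $L^2(\mu)$. Note that
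$\sum_k|c_k|^2=\frac12w^\dagger(\one-i\Sigma)w$.

The operator $fB\rho^{1/2}$ has squared Hilbert--Schmidt norm
$\int|f|^2\mu$. The operators $B_k\rho^{1/2}$ are orthonormal. From
$\partial_{z_k}|z\rangle\langle z|=(a_k^\dagger-\bar z_k)|z\rangle\langle z|$
we get
\[
\Tr\big[(B_k\rho^{1/2})^\dagger fB\rho^{1/2}\big]
=\int f\,\partial_{z_k}\mu=-c_k .
\]
We therefore have an orthogonal decomposition
\begin{equation}\label{decomp}
fB\rho^{1/2}=BB^\dagger fB\rho^{1/2}-\sum_kc_kB_k\rho^{1/2}+X_f ,
\end{equation}
whose remainder $X_f$ depends linearly and continuously on
$f\in L^2(\mu)$. For smooth $f$ with compact support, let
$T_f=B^\dagger fB=\int f\,|z\rangle\langle z|$. Taking Hilbert--Schmidt
norms in (\ref{decomp}) gives
\begin{equation}\label{bessel}
\Tr\rho\,T_f^\dagger T_f=\int|f|^2\mu
-\tfrac12w^\dagger(\one-i\Sigma)w-\|X_f\|^2 .
\end{equation}
Now set
\[
\|T\|_\lambda^2=\sum_{j,l}[\lambda\rho_j+(1-\lambda)\rho_l]\,|T_{jl}|^2,
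\qquad C_\lambda=\tfrac12\one+i(\lambda-\tfrac12)\Sigma\ge0 .
\]
Since $T_f^\dagger=T_{\bar f}$, adding (\ref{bessel}) for $f$ and for
$\bar f$, with weights $1-\lambda$ and $\lambda$, gives
\begin{equation}\label{identity}
\|T_f\|_\lambda^2=\int|f|^2\mu-w^\dagger C_\lambda w
-(1-\lambda)\|X_f\|^2-\lambda\|X_{\bar f}\|^2 .
\end{equation}

\subsection{The connection between classical and quantum Fisher measures}

Fix $\lambda$ such that $F_\lambda(u)$ is finite for all $u$. The
endpoints $\lambda=0,1$ are needed only for $q=2$, where all $\rho_j$
are positive.

For smooth $f$ with compact support, translation covariance gives
$[G,T_f]=-iT_{u\cdot\nabla f}$. Hence $\Tr\rho[G,T_f]=-i\,u^Tw(f)$. For
the finite-rank operator $\rho^{(\epsilon)}=(\rho-\epsilon)_+$ we may
rearrange the trace as
\[
\Tr\rho^{(\epsilon)}[G,T_f]
=\sum_{j,l}\big(\rho_l^{(\epsilon)}-\rho_j^{(\epsilon)}\big)G_{lj}(T_f)_{jl}.
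\]
Use $|\rho_l^{(\epsilon)}-\rho_j^{(\epsilon)}|\le|\rho_l-\rho_j|$ and the
Cauchy--Schwarz inequality. The commutator is bounded, so we can then
let $\epsilon\downarrow0$ and obtain
\begin{equation}\label{qCR}
|u^Tw(f)|^2\le F_\lambda(u)\,\|T_f\|_\lambda^2 .
\end{equation}

Given $w\in\mathbb C^{2d}$, consider
\[
f_w=-w^T\bI^{-1}\nabla\ln\mu .
\]
By (\ref{fisher}), $w(f_w)=w$ and $\int|f_w|^2\mu=w^\dagger\bI^{-1}w$.
Let $f$ tend to $f_w$ in $L^2(\mu)$, and write
$A_\lambda=\bI^{-1}-C_\lambda$. The left side of (\ref{identity}) is
nonnegative, so $A_\lambda\ge0$. This step uses no assumption on
$F_\lambda$. Taking $\lambda=0$ in it and using fact (3) of Section 2.1,
we can write
\begin{equation}\label{will}
\Gamma\equiv\bI^{-1}-\tfrac12\one=S\,[n_k+\tfrac12]\,S^T,
\qquad n_1\ge\dots\ge n_d\ge0 .
\end{equation}
Thus the $n_k$ are the occupation numbers of the Gaussian state that has
the same Fisher--Husimi matrix as $\rho$.

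The same limit in (\ref{qCR}) gives
\begin{equation}\label{limit}
|u^Tw|^2\le F_\lambda(u)
\left[w^\dagger A_\lambda w-(1-\lambda)\|X_{f_w}\|^2\right].
\end{equation}
This holds for all real $u$, so $A_\lambda$ is invertible. Choose
$w=A_\lambda^{-1}u$. Since
$A_\lambda=S\big([n_k+\frac12]-i(\lambda-\frac12)\Sigma\big)S^T$, we find
\begin{equation}\label{stam}
F_\lambda(u)\ge u^TA_\lambda^{-1}u
=\frac12\sum_k\left(\frac1{n_k+\lambda}+\frac1{n_k+1-\lambda}\right)|v_k|^2,
\end{equation}
where $v_k\in\mathbb R^2$ is the $k$th block of $S^{-1}u$.

Suppose now that (\ref{stam}) is an equality for all $2d$ coordinate
vectors $u$. We claim that $\rho$ is Gaussian. Both sides are invariant
under $\lambda\to1-\lambda$, so we may assume $\lambda<1$. By
(\ref{limit}), $X_{f_w}=0$ for the vectors $w=A_\lambda^{-1}u$. These
span $\mathbb C^{2d}$, so $X_{f_w}=0$ for every $w$.

Apply (\ref{decomp}) to an eigenvector $\psi_j$ with $\rho_j>0$, and use
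$B_k\psi_j=Ba_k\psi_j-z_kB\psi_j$. It follows that
$(f_w-\sum_kc_kz_k)B\psi_j$ lies in the range of $B$. On a ball where
$B\psi_j\ne0$, the function $f_w-\sum_kc_kz_k$ is then a quotient of
entire functions of $\bar z$. Hence $\partial_{z_k}f_w=c_k$ there. For
real $w$ the function $f_w$ is real, so its whole gradient is constant.
Thus $\ln\mu$ is a quadratic polynomial on the ball. By analyticity
$\mu$ is Gaussian everywhere, and $\rho$ is a Gaussian state.

\subsection{The thermal uncertainty relation}

Let $0<q\le2$. By (\ref{JK}) and (\ref{F}), $F_\lambda$ is finite for
$\nu_q$-almost every $\lambda$. Integrating (\ref{stam}) gives
\begin{equation}\label{chain}
\beta\,u^TKu\ \ge\ J_q(u)\ \ge\ \sum_k\Phi_q(n_k)\,|v_k|^2 .
\end{equation}
If the second inequality is an equality for all $u$, then (\ref{stam})
is saturated on the coordinate vectors for some $\lambda$, and $\rho$ is
Gaussian.

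For the converse, note that a one-mode state diagonal in the number
basis has
\begin{equation}\label{diag}
J_q(u)=|u|^2\sum_j(j+1)\,\kappa_q(\rho_j,\rho_{j+1}).
\end{equation}
In a thermal state with occupation $n$, homogeneity gives
$\kappa_q(\rho_j,\rho_{j+1})=(\rho_j-\rho_{j+1})\Phi_q(n)$, and the sum
equals $\Phi_q(n)$. A general Gaussian state has covariance matrix
$\Gamma$. It is a displaced product of thermal states in the variables
$R'=S^{-1}R$, and $G=(S^{-1}u)^T\Sigma R'$. The contributions of the
modes add, so the second inequality in (\ref{chain}) is an equality.
Together with fact (2) of Section 2.1, this proves our main result.

\begin{result}{1}
Let $0<q\le2$. Let $\rho$ be an equilibrium state (\ref{tsallis}) of a
Hamiltonian with $d$ degrees of freedom and finite $K$. Define $S$ and
$n_k$ from the Fisher--Husimi matrix by (\ref{will}). Then
\begin{equation}\label{main}
\beta K\ \ge\ (S^{-1})^T\,[\Phi_q(n_k)]\,S^{-1}.
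\end{equation}
In particular,
\begin{equation}\label{modes}
\Phi_q(n_k)\le\beta\hbar\omega_k,\quad\text{that is,}\quad
n_k\ge N_q(\beta\hbar\omega_k),\qquad k=1,\dots,d .
\end{equation}
Equality in (\ref{main}) forces $\rho$ to be Gaussian, and it holds for
every Gaussian $\rho$ without zero eigenvalues. For $q=1$, equality
holds if and only if $H$ is a quadratic polynomial in $x$ and $p$.
\end{result}

By (\ref{inverse}), equality is attained for every such $q$, every $S$
and all positive $n_k$. The theorem has the following consequences.

\begin{itemize}
\item \emph{The scalar relation.} One has
\begin{equation}\label{scalar}
I\le\frac1{1+N_q(\beta\hbar\Omega)},
\end{equation}
which is (\ref{intro}) when $q=1$. To see this, write
\[
\tr A_\lambda^{-1}=\sum_{a=1}^{2d}\sup_{w}
\left[2\,\mathrm{Re}\,(\bI w)_a-w^\dagger\bI w+w^\dagger\bI C_\lambda\bI w\right].
\]
Since $C_\lambda\ge0$, the right side is a convex, lower semicontinuous
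function of $\bI$. The left side is unchanged by $\bI\to O\bI O^T$ when
$O$ is orthogonal and commutes with $\Sigma$. These $O$ form the group
$U(d)$, and the average of $O\bI O^T$ over it is $I\one$. With
$n=1/I-1$, Jensen's inequality gives
$\tr A_\lambda^{-1}\ge d/(n+\lambda)+d/(n+1-\lambda)$. Summing
(\ref{stam}) over the coordinate vectors and integrating, we get
$\beta\,\tr K\ge2d\,\Phi_q(n)$, which is (\ref{scalar}).

\item \emph{A thermal form of Lieb's bound.} The matrix $i\Sigma\Gamma$
has eigenvalues $\pm(n_k+\frac12)$, and its singular values are the
eigenvalues of $\Gamma$. Weyl's majorant theorem \cite{bhatia} therefore
gives $\det(\Gamma+\frac12\one)\ge\prod_k(n_k+1)^2$. With (\ref{CR}) and
(\ref{modes}),
\begin{equation}\label{wehrl}
W\ge d-\tfrac12\ln\det\bI\ge
\sum_k\left\{1+\ln[1+N_q(\beta\hbar\omega_k)]\right\}.
\end{equation}
For $q=1$ the $k$th term is $1-\ln(1-e^{-\beta\hbar\omega_k})$, as in
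(\ref{HO}).

\item \emph{Variances.} The covariance matrix of $\rho$, when finite, is
$\mathrm{Cov}(\mu)-\frac12\one\ge\Gamma$. Its $k$th largest symplectic
eigenvalue is thus at least $N_q(\beta\hbar\omega_k)+\frac12$. For $q=1$
this is $\frac12\coth(\beta\hbar\omega_k/2)$, a bound of Roepstorff's
type \cite{roepstorff}.

\item \emph{An interacting example.} Take distinguishable particles in a
three-dimensional isotropic trap of frequency $\omega_0$, with the
softened Coulomb repulsion $g(r^2+r_0^2)^{-1/2}$, $g\ge0$. This function
has nonpositive Laplacian, so (\ref{hess}) gives $\Omega\le\omega_0$.
The Gibbs state then has $I\le1-e^{-\beta\hbar\omega_0}$ for every
particle number, coupling and temperature.
\end{itemize}

\subsection{An upper bound for $q$}

The equality computation for Gaussian states is valid for all $q>0$. We
now show that these states stop being extremal once $q>2$.

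Take $d=1$, an integer $L\ge3$, and $0<c<1$. Let $\rho$ be diagonal in
the number basis, with $\rho_j\propto c^{|j-L|}$. It is an equilibrium
state of the Hamiltonian (\ref{inverse}). By rotation invariance,
$K=\hbar\omega_1\one$ and $n_1=1/I-1$. As $c\to0$ at fixed $L$,
Eq.~(\ref{diag}) gives
\begin{equation}\label{cex1}
\beta\hbar\omega_1=\kappa_q(1,c)\sum_j(j+1)\max(\rho_j,\rho_{j+1})
\sim(2L+1)\,\frac{c^{1-q}}{q-1}.
\end{equation}

To estimate $n_1$, put $r=|z|^2$ and $\mu_j=\rho_je^{-r}r^j/j!$. Then
$\mu=\sum_j\mu_j$ and $I=\int_0^\infty r\mu'^2\mu^{-1}\rd r$. Moreover,
\[
r\mu'=\sum_j(j-r)\mu_j,\qquad
\int_0^\infty(j-r)^2\mu_j\,\frac{\rd r}r=\rho_j .
\]
Lagrange's identity now yields
\[
1-I=\int_0^\infty\frac{\rd r}{r\mu}\sum_{j<l}(l-j)^2\mu_j\mu_l .
\]
A variance does not exceed the second moment about $L$. Hence the terms
with $j\ge1$ sum to at most $\mu\sum_{l\ge1}(l-L)^2\mu_l$, and they
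contribute at most
\[
\sum_{l\ge1}\frac{(l-L)^2\rho_l}{l}=\frac{2L}{L^2-1}\,c+O(c^2).
\]
For $j=0$ use $\mu_0\mu_l/\mu\le\sqrt{\mu_0\mu_l}$, together with
\[
\int_0^\infty e^{-r}r^{l/2}\,\frac{\rd r}{r}
=\frac2l\int_0^\infty e^{-r}r^{l/2}\,\rd r\le\frac2l\sqrt{l!}\,.
\]
These terms contribute at most
$2\sqrt{\rho_0}\sum_ll\sqrt{\rho_l}=O(c^{L/2})=o(c)$. Thus
$n_1\le2Lc/(L^2-1)+o(c)$. Since $\Phi_q(n)\sim n^{1-q}/(q-1)$ for small
$n$, comparison with (\ref{cex1}) gives
\[
\liminf_{c\to0}\frac{\Phi_q(n_1)}{\beta\hbar\omega_1}\ge
\frac1{2L+1}\left(\frac{L^2-1}{2L}\right)^{q-1}.
\]
For $q>2$ the right side is unbounded in $L$. Tensor powers of $\rho$
have the same $n_k$ and $\beta\hbar\omega_k$, so we have proved the
following.

\begin{result}{2}
For every $q>2$ and every $d$, the ratio
$\Phi_q(n_k)/\beta\hbar\omega_k$ is unbounded over equilibrium states.
Among positive indices, (\ref{main}) and (\ref{modes}) therefore hold
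for all Hamiltonians if and only if $q\le2$.
\end{result}

\subsection{$q$-Wehrl entropies}

In the rest of this section the state is a Gibbs state, as in
\cite{PP04}, and $q$ is only the order of the information measure.

Let $d=1$, order the energies as $E_0\le E_1\le\cdots$, and put
$t_{jl}=|(R_1)_{jl}|^2+|(R_2)_{jl}|^2$. Assume that, for some choice of
$\omega_0$,
\begin{equation}\label{curv}
\sum_l(E_l-E_j)\,t_{jl}\le\hbar\omega\qquad\text{for every }j .
\end{equation}
By (\ref{sumrule}) with $\omega_0=\omega$, this is true for
$H=p^2/2m+V(x)$ whenever $V''\le m\omega^2$. The potential need not be
convex.

We first bound the level spacings, by a sum-rule argument of the kind
used by Harrell and Stubbe \cite{HS}. Sum the identity
$1=2\,\mathrm{Im}\langle R_1\psi_j|R_2\psi_j\rangle$ over $j<M$ and
expand in the basis $\psi_l$. The terms with $l<M$ cancel, and the rest
gives $M\le\sum_{j<M\le l}t_{jl}$. The same cancellation occurs when
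(\ref{curv}) is summed over $j<M$, so
\[
M\hbar\omega\ge\sum_{j<M\le l}(E_l-E_j)\,t_{jl}\ge M(E_M-E_{M-1}).
\]
With $c=e^{-\beta\hbar\omega}$, this says that $\rho_M\ge c\rho_{M-1}$
for all $M$. Setting $\rho_{-1}=0$, we obtain the convex decomposition
\[
\rho=\sum_{M\ge0}\frac{\rho_M-c\rho_{M-1}}{1-c}\,\sigma^{(M)},\qquad
\sigma^{(M)}=(1-c)\sum_{j\ge M}c^{j-M}|\psi_j\rangle\langle\psi_j| .
\]
Each $\sigma^{(M)}$ has the same nonzero eigenvalues as the thermal HO.

De Palma \cite{depalma} proved the following for one mode and any convex
$f\in C^1[0,1]$ with $f(0)=0$. The integral $\int f(\mu)$ does not
decrease when the nonzero eigenvalues of a state are placed, in
decreasing order, on the number states $|0\rangle,|1\rangle,\dots$
Apply this to each $\sigma^{(M)}$. By Jensen's inequality,
\begin{equation}\label{major}
\int f(\mu)\le\int f\big((1-c)\,e^{-(1-c)|z|^2}\big).
\end{equation}
Finally, $W^{(q)}=-\int f(\mu)$ for $f(t)=t^q\ln_qt$. When $q\le1$ this
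$f$ is not $C^1$ at the origin. In that case replace $f'$ by
$\max(f',-b)$ and let $b\to\infty$, using monotone convergence.

\begin{result}{3}
Let $d=1$ and assume (\ref{curv}), for instance $V''\le m\omega^2$. Then
the Gibbs state satisfies (\ref{major}), for coherent states of any
width. In particular, at every temperature and for every $q>0$,
$W^{(q)}$ is at least the oscillator value (\ref{WqHO}).
\end{result}

This is a finite-temperature counterpart of the Lieb--Solovej
majorization \cite{LS}. For classical densities, majorization under a
bound on the Laplacian of the potential was proved by De Philippis and
Shenfeld \cite{DS}.

\subsection{Escort--Husimi distributions}

The HO formula $I^{(q)}=q(1-e^{-\beta\hbar\omega})$ of \cite{PP04}
suggests a version of (\ref{intro}) for $I^{(q)}$. We show that there is
none when $q\ne1$.

Let $d=1$. Denote by $\sigma_y$ the thermal HO state with
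$\beta\hbar\omega_0=y$, and by $\mu_y$ its Husimi distribution. Fix
$Y>y_0>0$, put $\epsilon=y_0/2Y$, and for $0<y\le y_0/2$ consider
\[
\rho=(1-\epsilon)\,\sigma_y+\frac\epsilon M\sum_{l=1}^MD_l\sigma_YD_l^\dagger ,
\]
where the $D_l$ are phase-space translations. This state has finite
second moments and no zero eigenvalue. It is the Gibbs state of
$-\beta^{-1}\ln\rho$.

On states with finite second moments, $F_\lambda(u)$ is the supremum
over bounded $T$ of $2\,\mathrm{Re}\,\Tr([\rho,G]T)-\|T\|_\lambda^2$.
Each of these expressions is linear in $\rho$. Hence $F_\lambda$ and
$J_1$ are convex in $\rho$, and
$\beta\hbar\Omega\le(1-\epsilon)y+\epsilon Y\le y_0$.

For $q>1$, take $M=1$ and let $y\to0$. Then $\mu_y\to0$ in $L^q$, so
$\int\mu^q\to\epsilon^q\int\mu_Y^q$. For $q<1$, take $y=y_0/2$ and move
the $M$ centres infinitely far from the origin and from each other. In
this case subadditivity of $t^q$ gives
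\[
\int\mu^q\le\int\mu_y^q+M^{1-q}\epsilon^q\int\mu_Y^q .
\]
In both limits $\mu$ converges around each centre to
$(\epsilon/M)\mu_Y$, locally uniformly and together with its gradient.
Therefore
\[
\liminf\int\mu^{q-2}|\nabla\mu|^2\ge
M^{1-q}\epsilon^q\int\mu_Y^{q-2}|\nabla\mu_Y|^2 .
\]
Insert these estimates in (\ref{Iq}), and for $q<1$ let $M\to\infty$. In
both cases the supremum of $I^{(q)}$ is at least $q(1-e^{-Y})$, where
$Y$ is arbitrarily large. Tensor powers cover $d>1$. Combining this with
(\ref{intro}) and (\ref{Iq}) solves the extremal problem at every order.

\begin{result}{4}
For every $d$ and every $y_0>0$, the supremum of $I^{(q)}$ over Gibbs
states with $\beta\hbar\Omega\le y_0$ and $\int\mu^q<\infty$ equals
$1-e^{-y_0}$ if $q=1$, and equals $q$ for every other $q>0$.
\end{result}

\section{Conclusions}

We have studied the Fisher and Wehrl measures of equilibrium states
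without assuming a harmonic Hamiltonian. The results are:
\begin{itemize}
\item a sharp matrix TUR for the Fisher--Husimi information, in any
number of degrees of freedom and in the Gibbs and Tsallis ensembles,
with the oscillator formulas (\ref{HO}) as an equality case;
\item the exact range $0<q\le2$ in which this relation holds;
\item the minimality of the oscillator's $q$-Wehrl entropies, for all
$q>0$, among one-dimensional potentials with $V''\le m\omega^2$;
\item the optimal bound on the escort--Husimi Fisher information in
terms of $\beta\hbar\Omega$, which depends on the temperature only for
$q=1$.
\end{itemize}

A Fisher-based TUR thus needs no temperature-dependent index. Escort
distributions enter it through the average (\ref{hess}), which fixes the
effective frequencies. We have not determined the optimal relation for
$q>2$, nor whether (\ref{major}) extends to several degrees of freedom.

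\end{document}
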